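\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\ve{\varepsilon}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\Var{\mathbf{Var}}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\ba{\mathbf a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Plurality consensus with a square-root lead\\ in bounded-degree expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{two-sample voting}, every vertex of a graph repeatedly looks at two random neighbours and adopts their opinion if they agree. In \emph{three-sample voting} it follows the majority of three random neighbours. On the complete graph with $n$ vertices and $k$ opinions, $k$ not too large, both processes finish in $O(k\log n)$ rounds, and a lead of order $\sqrt{n\log n}$ decides the winner. On expanders of constant degree the published results need a lead of order $n$, even if the opinions are placed at random.

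We show that the bounds for the complete graph hold on every regular graph whose absolute second eigenvalue satisfies $\lambda\le k^{-C_0}$, where $C_0$ is an absolute constant. For fixed $k$ this allows constant degree. If the opinions are placed at random and the largest one leads by $30\sqrt{n\log n}$, then in either process it wins within $O(k\log n)$ rounds with high probability. From an arbitrary placement, with no lead at all, two-sample voting reaches consensus within $O(k\log n)$ rounds with high probability. This answers, for two-sample voting on such expanders, a question of Shimizu and Shiraga.

The proofs rest on a new contraction inequality. It shows that the process forgets the arrangement of the opinions exponentially fast, and remembers only their recent sizes.
\end{abstract}

\section{Introduction}

In a voting process each vertex of a graph holds one of $k\ge2$ opinions, and in each round all vertices revise their opinions after sampling some neighbours. One would like the vertices to agree quickly, and to agree on the opinion which was initially the largest. This is the problem of \emph{plurality consensus}.

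The simplest process is pull voting, where each vertex copies one random neighbour. It meets neither aim. On a regular expander it can take $\Theta(n)$ rounds~\cite{CEOR}, and each opinion wins with probability proportional to its initial size~\cite{HP}. We study the two standard improvements. In \emph{two-sample voting} (also called 2-Choices), a vertex samples two neighbours with replacement. It adopts their opinion if they agree, and keeps its own if they do not. In \emph{three-sample voting} (3-Majority), it samples three neighbours with replacement and adopts their majority opinion, or the first sampled opinion if all three differ.

Let $A_1\ge A_2\ge\dots\ge A_k$ be the initial sizes of the opinions, and call $A_1-A_2$ the \emph{lead}. On the complete graph $K_n$ the two processes are well understood, following work of Doerr et al.~\cite{DGMSS}, Becchetti et al.~\cite{BCNPST}, Ghaffari and Lengler~\cite{GL}, Shimizu and Shiraga~\cite{SS25} and D'Archivio~\cite{DA}. In particular, if $k=o(\sqrt n/\log n)$, then with high probability (w.h.p.)\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c>0$. Logarithms are natural.} both finish in $O(k\log n)$ rounds, and a lead of $C\sqrt{n\log n}$ ensures that the largest opinion wins~\cite{SS25}.

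Much less is known for sparse graphs. Let $\lambda$ be the absolute second eigenvalue of the transition matrix $P$ of the random walk on a regular graph. For two opinions, two-sample voting elects the majority in $O(\log n)$ rounds if the lead is at least $C\lambda n$~\cite{CER}, and in fact $C\lambda^2n$ suffices~\cite{CERRS}. For $k$ opinions, Cooper, Radzik, Rivera and Shiraga~\cite{CRRS} proved that both processes elect the plurality if
\[
A_1-A_2\ \ge\ Cn\max\{\sqrt{(\log n)/A_1},\ \lambda\}.
\]
When the degree is constant, so is $\lambda$, and all these conditions ask for a linear lead. This barrier is pointed out in~\cite{CRRS}, where it is reduced by replacing every sample with a random walk. Without a lead, Shimizu and Shiraga~\cite{SS20} proved consensus in $O(\log n)$ rounds for two opinions when $\lambda=O(n^{-1/4})$, which excludes bounded degree. In~\cite{SS25} they pose the behaviour on expanders from arbitrary configurations with $k\ge3$ as an open problem.

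Random initial opinions have so far not removed the barrier. Abdullah and Draief~\cite{AD} treat two opinions on sparse random graphs, with at least five samples and a large linear lead. Kang and Rivera~\cite{KR} allow a lead of $n/(\log d)^C$ in three-sample voting, but need minimum degree $d=n^{\Omega(1/\log\log n)}$. Related questions for deterministic majority dynamics are studied by Mossel, Neeman and Tamuz~\cite{MNT}.

The source of the difficulty is as follows. The expected change in the gap between two opinions differs from its value on $K_n$ by a term which depends on how the opinions are arranged. For constant degree this term can be of order $n$, while the gap we want to follow is of order about $\sqrt n$. Moreover, neighbouring vertices keep sampling the same opinions, so the arrangement is never that of independent samples.

\subsection{Our contributions}

We say that the opinions are \emph{placed at random} if the initial configuration is uniform among all those with sizes $A_1,\dots,A_k$. Our main result is that on a good expander a random placement needs only a lead of order $\sqrt{n\log n}$, as on $K_n$.

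\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $G$ be a regular $n$-vertex graph with $\lambda\le k^{-C_0}$. Suppose that the $k$ opinions are placed at random and that
\[
A_1-A_2\ \ge\ 30\sqrt{n\log n}.
\]
Then with probability at least $1-n^{-2}$, two-sample voting reaches consensus on the largest initial opinion within $O(k\log n)$ rounds. The same holds for three-sample voting.
\end{theorem}

The theorem also covers independent initial opinions. It is then enough that one opinion is more likely than each of the others by $34\sqrt{(\log n)/n}$; see Section~\ref{sec:ext}. In this form the order of the lead is optimal for every protocol which treats the opinions symmetrically. Indeed, let $k=2$ and let opinion 1 be more likely by $o(\sqrt{(\log n)/n})$. With probability $n^{-o(1)}$, opinion 2 starts with a strict majority. Each such configuration is at most as likely as the one with the opinions exchanged, and the chances of electing opinion 1 from the two add up to at most one. So the protocol fails with probability at least $n^{-o(1)}$.

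Our second result needs neither a lead nor a random placement.

\begin{theorem}\label{thm:any}
Let $G$ be a regular $n$-vertex graph with $\lambda\le k^{-C_0}$. From every initial configuration with at most $k$ opinions, two-sample voting reaches consensus within $O(k\log n)$ rounds, with probability at least $1-n^{-2}$.
\end{theorem}

The constants hidden in $O(k\log n)$ are absolute, and $k$ may grow with $n$. By Friedman's theorem~\cite{F}, for fixed $d\ge3$ almost all $d$-regular graphs have $\lambda\le 2/\sqrt d$. This gives the following.

\begin{corollary}
Fix $k\ge2$ and $d\ge4k^{2C_0}$. On almost all $d$-regular graphs, two-sample voting finishes in $O(\log n)$ rounds w.h.p.\ from every initial configuration, and it elects the plurality w.h.p.\ from a random placement with lead $30\sqrt{n\log n}$.
\end{corollary}

The value of $C_0$ given by our proof is very large, and we do not determine the best dependence of $\lambda$ on $k$. The condition on $\lambda$ can be removed by using \emph{$\ell$-extended} voting~\cite{CERRS,CRRS}, where each sample is the endpoint of a random walk of length $\ell$.

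\begin{theorem}\label{thm:ext}
Let $G$ be a connected non-bipartite regular graph with $n\ge k^{C_0}$ vertices, and let $\ell=\lceil C_0(\log k)/(1-\lambda)\rceil$. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:any} hold for $\ell$-extended voting.

Suppose further that the opinions are placed arbitrarily, with $A_1-A_2\ge34\sqrt{n\log n}$. Perform one round of pull voting with walks of length $\lceil4(\log n)/(1-\lambda)\rceil$, followed by $\ell$-extended two-sample or three-sample voting. Then with probability at least $1-1/n$ the largest initial opinion wins within $O(k\log n)$ rounds.
\end{theorem}

For fixed $k$ and a fixed spectral gap, $\ell$ is a constant. By comparison, the result of~\cite{CRRS} needs walks of length $\Omega(\log n)$ in every round to separate a lead of this size on a graph of constant degree.

The main step in the proofs is to control the term which depends on the arrangement. We introduce a \emph{driven} process, in which the current sizes of the opinions are replaced by an external control. It coincides with voting when the control equals the true sizes. We prove that for every control it is a strict contraction in a suitable norm (Lemma~\ref{lem:contract}). Hence the troublesome term is, up to small noise, a Lipschitz function of the recent sizes. By symmetry this function vanishes if the two opinions have had equal sizes. It is therefore small compared with their recent gaps (Lemma~\ref{lem:gap}).

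Replacing an empirical mean by an external input is a familiar device in mean-field theory~\cite{Sz}. Our norm is built from the classical Bargmann--Fischer norm; see~\cite{Ba,J}. The common description of the two protocols, and the final phase of voting, come from~\cite{CERRS,CRRS}. The elimination of weak opinions pair by pair follows~\cite{GL,SS25}, and a discounted martingale like that of Section~\ref{sec:main} is used on $K_n$ in~\cite{DA}.

\section{Preliminary results on voting}

Let $V$ be the vertex set and let $J$ be the matrix with all entries $1/n$. We use only that $P$ is symmetric and stochastic, that $\|P-J\|\le\lambda$ in operator norm, and that $n\ge k^{C_0}$. For a simple graph the last condition is automatic, since $P$ has trace zero and so $\lambda\ge1/(n-1)$. Increasing $\lambda$ if necessary, we put
\[
\lambda=k^{-C_0},\qquad \delta=k^{-C_1},\qquad \ve=\delta^2,\qquad \kappa=2^{-16}/k,\qquad \rho=1-\kappa/2 .
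\]
Here $C_1$ is a large absolute constant, and $C_0$ is large in terms of $C_1$. The letters $c,C$ and the $O(\cdot)$ notation stand for positive absolute constants which do not depend on $C_0$ or $C_1$. As $k\ge2$, we may assume that $n$ is large, that any quantity $k^{O(1)}\delta$ is small, and that any quantity $k^{O(1)}\lambda^c$ is at most $\ve$.

We identify opinion $i$ with the unit vector $e_i\in\mathbb R^k$. Let $\Delta$ be the simplex of probability vectors, and let $H$ be the space of vectors in $\mathbb R^k$ with coordinate sum zero. We write $|\cdot|$ for the Euclidean norm and $h\circ h$ for the coordinatewise square. The form $\ip{h}{h'}=\sum_ih(i)h'(i)$ is taken to be bilinear also for complex vectors. Put $S(h)=1-\ip hh$.

A \emph{configuration} is an element $\sigma$ of $\{e_1,\dots,e_k\}^V$. Define
\[
m=\frac1n\sum_{y\in V}\sigma_y,\qquad h_y=(P\sigma)_y,\qquad z_y=h_y-m=((P-J)\sigma)_y .
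\]
Thus $m$ lists the fractions of vertices holding each opinion, and $h_y$ is the law of one sample taken by $y$. We have
\begin{equation}\label{eq:z}
\sum_yz_y=0,\qquad \frac1n\sum_y|z_y|^2\le\lambda^2 .
\end{equation}

In three-sample voting a vertex adopts the opinion of its last two samples if they agree, and otherwise that of its first sample. So in both processes the new opinions are independent given $\sigma$, and the opinion of $y$ has law
\begin{equation}\label{eq:p}
p_y(\sigma)=h_y\circ h_y+S(h_y)\,(B\sigma)_y ,
\end{equation}
where $B=I$ for two samples and $B=P$ for three samples. Let $\sigma_t$ be the configuration after $t$ rounds, $m_t$ its vector of fractions, and $\cF_t$ the history up to that time. Substituting $h_y=m+z_y$ in~\eqref{eq:p} and averaging over $y$ gives
\begin{equation}\label{eq:mean}
\E(m_{t+1}\mid\cF_t)=F(m_t)+\Phi_{m_t}(\sigma_t),
\end{equation}
where, for $a\in\Delta$,
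\[
F(m)(i)=m(i)\bigl(1+m(i)-|m|^2\bigr),\qquad
\Phi_a(\sigma)=\frac1n\sum_y\Bigl(z_y\circ z_y-\bigl(2\ip a{z_y}+\ip{z_y}{z_y}\bigr)(B\sigma)_y\Bigr).
\]
The map $F$ describes voting on the complete graph with loops, and $\Phi$ is the effect of the arrangement. By~\eqref{eq:z}, $|\Phi_a(\sigma)|\le4\lambda$.

This crude bound is enough when the sizes differ substantially. Let $M_t=\max_im_t(i)$, so that $M_t\ge|m_t|^2\ge1/k$. Call opinion $i$ \emph{weak} at time $t$ if $m_t(i)\le\frac34M_t$, and \emph{strong} otherwise. Let $\tau_*$ be the first time at which $M_t>3/4$.

\begin{lemma}\label{lem:coarse}
There is an event $\cE$ of probability at least $1-n^{-3}$ on which the following hold for all $t<n$.
\begin{enumerate}
\item[(a)] $M_{t+1}\ge M_t-\ve$.
\item[(b)] An opinion which is weak at time $t$ is weak at time $t+1$.
\item[(c)] If $t<\tau_*$ and only one opinion is strong at time $t$, then $M_{t+1}\ge(1+1/(32k))M_t$.
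\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $|m_{t+1}(i)-F(m_t)(i)|\le\ve$ for all $i$ and all $t<n$. Since $4\lambda+n^{-1/3}\le\ve$, the bound on its probability follows from~\eqref{eq:mean} and Hoeffding's inequality.

Write $m=m_t$ and $M=M_t$, and let $i$ be a largest opinion. Then $F(m)(i)=M(1+M-|m|^2)\ge M$, which gives (a). If $j$ is weak, then
\[
F(m)(j)\le\tfrac34M\bigl(1+\tfrac34M-|m|^2\bigr)=\tfrac34F(m)(i)-\tfrac3{16}M^2 .
\]
This gives (b), because $\frac3{16}M^2\ge2\ve$. In case (c) we have $|m|^2\le M^2+\frac34M(1-M)\le\frac{15}{16}M$, so $M_{t+1}\ge M+M^2/16-\ve\ge M+M^2/32$.
\end{proof}

The next lemma deals with the final phase. Its proof follows~\cite{CERRS,CRRS}.

\begin{lemma}\label{lem:end}
If an opinion is held by at least $3n/4$ vertices, then with probability at least $1-n^{-3}$ it wins within $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
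Let $U$ be the set of vertices with other opinions, let $b=|U|/n\le1/4$, and let $b_y=(P\mathbf 1_U)_y$. Since $S(h_y)\le2b_y$, formula~\eqref{eq:p} shows that $y$ is in $U$ after the next round with probability at most $b_y^2+2b_y(B\mathbf 1_U)_y$. Writing $P=J+(P-J)$, we see that the new value $b'$ satisfies
\[
\E b'\le(b^2+\lambda^2b)+2(b^2+\lambda b)\le\tfrac78b .
\]
By Hoeffding's inequality, $\Pr(b'>1/4)\le e^{-n/512}$. By Markov's inequality, the probability that $U$ is non-empty after $t$ rounds is therefore at most $n(7/8)^t+te^{-n/512}$.
\end{proof}

\section{A norm on functions of the configuration}

Let $E$ be a real Euclidean space. A \emph{standard complex Gaussian} $Z$ in $E$ has independent rotation-invariant complex normal coordinates in an orthonormal basis, each with $\E|Z_l|^2=1$. For a real polynomial $Q(u)=\sum_\alpha Q_\alpha u^\alpha$ on $E$ and $R>0$, define
\[
\|Q\|_R^2=\E|Q(RZ)|^2=\sum_\alpha\alpha!\,R^{2|\alpha|}Q_\alpha^2 .
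\]
We use three standard facts.
\begin{enumerate}
\item[(G1)] Distinct monomials are orthogonal, and $\E Q(RZ)=Q(0)$. The polynomials on an orthogonal sum of spaces form the tensor product of the polynomials on the summands. A tensor product of contractions between inner product spaces is a contraction.
\item[(G2)] If $L:E'\to E$ is linear with $\|L\|\le1$, then $\|Q\circ L\|_1\le\|Q\|_1$. To see this, add to $LZ$ an independent complex Gaussian $Z'$ with covariance $I-LL^{T}$. The sum is standard, and $Q(LZ)=\E_{Z'}Q(LZ+Z')$, so Jensen's inequality applies.
\item[(G3)] If $Q$ has only terms of degree at least two and $|u|\le R$, then $|Q(u)|\le\|Q\|_R\,|u|^2/R^2$. This follows from Cauchy--Schwarz and the inequality $e^s-1-s\le s^2$ for $0\le s\le1$.
\end{enumerate}

A real function $f$ of the configuration has a multi-affine extension
\[
\tilde f(p)=\sum_\sigma f(\sigma)\prod_{y\in V}\ip{p_y}{\sigma_y}.
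\]
For $p\in\Delta^V$, this is the expectation of $f$ when the opinions are independent with laws $p_y$. From now on fix $R=\sqrt{16k/\kappa}=O(k)$. Regard $u\mapsto\tilde f(p+u)$ as a polynomial on $H^V$, and define
\[
N_p(f)=\|\tilde f(p+\cdot)-\tilde f(p)\|_R,\qquad N(f)=\max_\sigma N_\sigma(f),
\]
where the maximum is over configurations. The seminorm $N$ controls the derivatives of $\tilde f$ of all orders. The first order already gives concentration.

\begin{lemma}\label{lem:N}
Let $p,p'\in\Delta^V$. Then $N_p(f)\le N(f)$ and $|\tilde f(p)-\tilde f(p')|\le N(f)\,|p-p'|$. If the opinions $\sigma_y$ are independent with laws $p_y$, then for $\nu>0$,
\[
\Pr\bigl(|f(\sigma)-\tilde f(p)|>2\nu N(f)\bigr)\le2e^{-\nu^2}.
\]
\end{lemma}

\begin{proof}
Since $\tilde f$ is multi-affine, $\tilde f(p+u)-\tilde f(p)=\E(\tilde f(\sigma+u)-\tilde f(\sigma))$. The triangle inequality gives $N_p(f)\le N(f)$. Keeping only the linear terms, and using $R\ge1$, we see that the gradient of $\tilde f$ along $H^V$ has length at most $N(f)$ throughout $\Delta^V$. This proves the second claim.

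For the last claim we use~\cite[Theorem 6.7]{BLM}. It states that if $f$ is a function of independent variables, $f_y$ is its infimum over the $y$th variable, and $\sum_y(f-f_y)^2\le v$ always, then $\Pr(f>\E f+s)\le e^{-s^2/(2v)}$. As $|e_i-e_j|^2\le2$, the gradient bound lets us take $v=2N(f)^2$ for both $f$ and $-f$.
\end{proof}

The functions we meet are given by polynomials which are not multi-affine. The next lemma shows that passing to the multi-affine extension costs only a small increase in the radius. Put $R_1^2=R^2+4k=(1+\kappa/4)R^2$.

\begin{lemma}\label{lem:interp}
Let $\sigma$ be a configuration and let $Q$ be a polynomial on $H^V$ such that $g(\sigma')=Q(\sigma'-\sigma)$ for all configurations $\sigma'$. Then $N_\sigma(g)\le\|Q-Q(0)\|_{R_1}$.
\end{lemma}

\begin{proof}
For a polynomial $\varphi$ on $H$, define the affine function
\[
(I_y\varphi)(u)=\sum_i(\sigma_y+u)(i)\,\varphi(e_i-\sigma_y)=\varphi(0)+\sum_iu(i)\,\varphi(e_i-\sigma_y).
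\]
The operator $\bigotimes_yI_y$ maps $Q-Q(0)$ to $\tilde g(\sigma+\cdot)-g(\sigma)$. By (G1), it suffices to show that $\|I_y\varphi\|_R\le\|\varphi\|_{R_1}$.

Write $\varphi=\varphi(0)+\varphi_1+\varphi_2$, where $\varphi_1$ is linear and $\varphi_2$ contains the higher terms. The operator $I_y$ fixes constants and linear functions. By (G3), $I_y\varphi_2$ is a linear function whose $k$ coefficients are each at most $2\|\varphi_2\|_{R_1}/R_1^2$ in absolute value. Hence
\[
\|I_y\varphi-\varphi(0)\|_R\le\frac R{R_1}\Bigl(\|\varphi_1\|_{R_1}+\frac{2\sqrt k}{R_1}\|\varphi_2\|_{R_1}\Bigr)
\le\frac R{R_1}\Bigl(1+\frac{4k}{R_1^2}\Bigr)^{1/2}\|\varphi-\varphi(0)\|_{R_1}.
\]
The factor on the right is at most one. Adding $\varphi(0)^2$ to the squares of both sides completes the proof.
\end{proof}

We now use expansion. A perturbation $u\in H^V$ of $\sigma$ reaches a vertex $y$ through three quantities: $(Bu)_y$, $((P-J)u)_y$, and the average $\bar u=\frac1n\sum_{y'}u_{y'}$. We show that these may be replaced by Gaussians which are independent for different $y$. Given $\sigma$, put
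\[
R_2^2=(1+\kappa/2)R^2,\qquad
r_y=\begin{cases}\lambda^{-1/268}&\text{if }|z_y|\le\lambda^{1/2},\\ \lambda^{1/4}&\text{otherwise.}\end{cases}
\]
Let $W_y=(R_2Z_y,\ \lambda^{1/2}Z'_y,\ r_yZ''_y)$, where all the $Z_y,Z'_y,Z''_y$ are independent standard complex Gaussians in $H$. Write $W=(W_y)_{y\in V}$.

\begin{lemma}\label{lem:decouple}
Let $\Gamma$ be a polynomial on $(H^3)^V$. Suppose that
\[
g(\sigma+u)=\Gamma\Bigl(\bigl((Bu)_y,\ ((P-J)u)_y,\ \bar u\bigr)_{y\in V}\Bigr)
\]
whenever $\sigma+u$ is a configuration. Then $N_\sigma(g)^2\le\E|\Gamma(W)-\Gamma(0)|^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interp} and (G2), it suffices to show that the linear map
\[
u\ \mapsto\ R_1\bigl((Bu)_y/R_2,\ ((P-J)u)_y/\lambda^{1/2},\ \bar u/r_y\bigr)_{y\in V}
\]
has norm at most one. We have $\|B\|\le1$ and $|\bar u|^2\le|u|^2/n$. By~\eqref{eq:z}, at most $\lambda n$ vertices have $|z_y|>\lambda^{1/2}$. So the squared norm is at most
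\[
\frac{R_1^2}{R_2^2}+R_1^2\Bigl(\lambda+\frac1n\sum_yr_y^{-2}\Bigr)\le1-\frac\kappa8+R_1^2\bigl(\lambda+\lambda^{1/134}+\lambda^{1/2}\bigr)\le1 . \qedhere
\]
\end{proof}

\section{Reducing voting to a contracting process}

Let $\cA=\{a\in\Delta:\max_ia(i)\le3/4\}$ be the set of \emph{controls}. It is convex, $S(a)\ge1/4$ on it, and $m_t\in\cA$ for $t<\tau_*$. We would like to replace $h_y=m+z_y$ by $a+z_y$ in~\eqref{eq:p}. The resulting adoption probabilities can add up to more than one, so we multiply them by a correcting factor. For $a\in\cA$, define the following polynomials in $(z,m)$:
\begin{gather*}
\psi=2\ip{a-m}z+\frac{(S(m)-S(a))\,(S(m)-S(m+z))}{S(a)},\qquad \chi=(1-\psi/16)^{16},\\
q_i=\chi\cdot(a(i)+z(i))^2\quad(1\le i\le k),\qquad q_0=1-\sum_{i=1}^kq_i .
\end{gather*}
The vector $q=(q_0,\dots,q_k)$ has degree at most $66$. Its coefficients, and their derivatives in $a$, are bounded by $k^{O(1)}$. In the \emph{driven process} with control $a$, the new opinions are independent, and that of $y$ has law
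\[
p^a_y(\sigma)=\sum_{i=1}^kq_i(z_y,m)\,e_i+q_0(z_y,m)\,(B\sigma)_y .
\]
Its transition operator is $K_af(\sigma)=\tilde f(p^a(\sigma))$. Part (a) of the next lemma shows that the process is well defined.

\begin{lemma}\label{lem:driven}
Let $a\in\cA$.
\begin{enumerate}
\item[(a)] If $m$ and $m+z$ lie in $\Delta$, then $q(z,m)$ is a probability vector and $q_0\le1-\kappa$.
\item[(b)] If $m(\sigma)=a$, then $p^a(\sigma)=p(\sigma)$.
\item[(c)] The polynomial $q(0,m)$ does not depend on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (b) and (c) hold because $\psi=0$ when $m=a$ and when $z=0$. For (a), put $h=m+z$ and $D=S(m)-S(a)$. Then $|a+z|^2=1-S(h)+D+2\ip{a-m}z$, and so
\[
1+\psi-|a+z|^2=\frac{S(a)S(h)+D^2-DS(h)}{S(a)}\ge\frac{(D-S(h)/2)^2}{S(a)}\ge0 ,
\]
where we used $S(a)\ge1/4\ge S(h)/4\ge0$. Also $|\psi|\le8$, so $2^{-16}\le\chi\le e^{-\psi}$. Therefore $\sum_{i\ge1}q_i=\chi|a+z|^2\le e^{-\psi}(1+\psi)\le1$. Finally, the coordinates of $a+z$ add up to one, so $|a+z|^2\ge1/k$ and $\sum_{i\ge1}q_i\ge\kappa$.
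\end{proof}

The following inequality is the main tool of the paper.

\begin{lemma}\label{lem:contract}
For every $a\in\cA$ and every function $f$, we have $N(K_af)\le\rho N(f)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and put $p=p^a(\sigma)\in\Delta^V$. If $\sigma+u$ is a configuration, then
\[
p^a_y(\sigma+u)=p_y+G_y\bigl((Bu)_y,\ ((P-J)u)_y,\ \bar u\bigr),
\]
where $G_y:H^3\to H$ is the polynomial map
\[
G_y(b,\zeta,\mu)=q_0b+\sum_{i\ge1}(q_i'-q_i)e_i+(q_0'-q_0)\bigl((B\sigma)_y+b\bigr).
\]
Here $q=q(z_y,m)$ and $q'=q(z_y+\zeta,m+\mu)$. Note that $G_y(0)=0$.

We first show that $G_y$ is close to its first term. By Lemma~\ref{lem:driven}(c), the derivatives of $q(z,m)$ in $m$ vanish at $z=0$. Changing first $m$ and then $z$, we obtain for all complex $\zeta,\mu$,
\[
|q'-q|\le k^{O(1)}\bigl(|\zeta|+|z_y|\,|\mu|\bigr)\bigl(1+|\zeta|+|\mu|\bigr)^{66}.
\]
Now put $(b,\zeta,\mu)=W_y$. Every fixed moment of the length of a standard Gaussian in $H$ is $k^{O(1)}$. In both cases of the definition of $r_y$, it follows that
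\[
\bigl(\E|G_y(W_y)-q_0b|^2\bigr)^{1/2}\le k^{O(1)}\bigl(\lambda^{1/2}+|z_y|r_y\bigr)(1+r_y)^{66}\le k^{O(1)}\lambda^{1/4}\le\kappa R/4 .
\]
We also have $q_0R_2\le(1-\kappa)(1+\kappa/4)R\le(1-3\kappa/4)R$. Hence for every $\gamma\in H$,
\[
\E|\ip\gamma{G_y(W_y)}|^2\le\rho^2R^2|\gamma|^2 .
\]

Let $\varphi=\gamma_0+\ip\gamma\cdot$ be a real affine function on $H$. By (G1), $\E G_y(W_y)=G_y(0)=0$, so
\[
\E|\varphi(G_y(W_y))|^2\le\gamma_0^2+\rho^2R^2|\gamma|^2=\|\varphi\|_{\rho R}^2 .
\]
Thus $\varphi\mapsto\varphi(G_y(W_y))$ is a contraction from the affine functions, with norm $\|\cdot\|_{\rho R}$, to $L^2$. The $W_y$ are independent, so we may take the tensor product of these contractions. Apply it to the multi-affine function $Q=\tilde f(p+\cdot)-\tilde f(p)$. Together with Lemma~\ref{lem:decouple}, this gives
\[
N_\sigma(K_af)^2\le\E\bigl|Q\bigl((G_y(W_y))_{y\in V}\bigr)\bigr|^2\le\|Q\|_{\rho R}^2 .
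\]
Since $Q(0)=0$, we have $\|Q\|_{\rho R}\le\rho\|Q\|_R=\rho N_p(f)\le\rho N(f)$.
\end{proof}

We apply the contraction to the gap between two opinions. Fix any two of them, and for convenience label them 1 and 2. Put
\[
x_t=\sqrt n\,\bigl(m_t(1)-m_t(2)\bigr),\qquad f_a(\sigma)=\sqrt n\,\bigl(\Phi_a(\sigma)(1)-\Phi_a(\sigma)(2)\bigr).
\]
By~\eqref{eq:mean},
\begin{equation}\label{eq:x}
x_{t+1}=(1+g_t)x_t+\xi_{t+1}+\phi_t ,
\end{equation}
where $g_t=m_t(1)+m_t(2)-|m_t|^2$, $\phi_t=f_{m_t}(\sigma_t)$, and $\E(\xi_{t+1}\mid\cF_t)=0$. While both opinions are strong,
\begin{equation}\label{eq:g}
1/(2k)\le M_t/2\le g_t\le1 .
\end{equation}
Given $\cF_t$, the noise $\xi_{t+1}$ is a sum of $n$ independent centred terms, each at most $2/\sqrt n$ in absolute value. Let $v_t$ be its conditional variance. Using $e^s\le1+s+s^2$ for $|s|\le1$, we get
\begin{equation}\label{eq:mgf}
\E(e^{\theta\xi_{t+1}}\mid\cF_t)\le e^{\theta^2v_t}\qquad\text{for }|\theta|\le\sqrt n/2 .
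\end{equation}

It remains to control $\phi_t$. For a sequence $\ba=(a_0,\dots,a_r)\in\cA^{r+1}$, put
\[
f_\ba=K_{a_0}\cdots K_{a_{r-1}}f_{a_r}.
\]

\begin{lemma}\label{lem:test}
There is $\beta=k^{O(1)}\lambda^{1/2}$ such that for all $r\ge0$ and $\ba,\ba'\in\cA^{r+1}$,
\[
N(f_\ba)\le\beta\rho^r,\qquad
\max_\sigma|f_\ba(\sigma)-f_{\ba'}(\sigma)|\le\beta\sqrt n\sum_{s=0}^r\rho^{r-s}|a_s-a'_s| .
\]
\end{lemma}

\begin{proof}
Fix $\sigma$. The function $f_a$ has the form required in Lemma~\ref{lem:decouple}, with $\Gamma=n^{-1/2}\sum_y\Gamma_y(b_y,\zeta_y)$ for polynomials $\Gamma_y$ of degree at most three. Each non-constant term of $\Gamma_y$ either involves $\zeta_y$, or has a coefficient of order $|z_y|$. So $\E|\Gamma_y(W_y)-\Gamma_y(0)|^2\le k^{O(1)}(\lambda+|z_y|^2)$. These differences are independent and centred, and~\eqref{eq:z} gives $N(f_a)^2\le k^{O(1)}\lambda$. The first bound now follows from Lemma~\ref{lem:contract}.

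For the second bound, change one control at a time. The operators $K_a$ do not increase the maximum norm. For the last control, \eqref{eq:z} gives $|f_a-f_{a'}|\le2\lambda\sqrt n\,|a-a'|$. For the others, Lemma~\ref{lem:N} gives
\[
|K_af(\sigma)-K_{a'}f(\sigma)|\le N(f)\,|p^a(\sigma)-p^{a'}(\sigma)|\le k^{O(1)}\sqrt n\,N(f)\,|a-a'| ,
\]
and we apply the first bound to $N(f)$.
\end{proof}

The controls we use will be the true fractions, which are random. We therefore need concentration which is uniform in $\ba$.

\begin{lemma}\label{lem:net}
Let the opinions $\sigma_y$ be independent with laws $p_y$. Let $\Lambda,\nu\ge1$, and let $\cS\subseteq\cA^{r+1}$ be contained in a cube of side $\Lambda/\sqrt n$ in $\mathbb R^{k(r+1)}$. With probability at least $1-2e^{-\nu^2}$, every $\ba\in\cS$ satisfies
\[
|f_\ba(\sigma)-\tilde f_\ba(p)|\le C\beta\rho^r\bigl(\nu+k(r+1)\sqrt{\log2\Lambda}\bigr).
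\]
\end{lemma}

\begin{proof}
Cover $\cS$ by cubes of side $\rho^r/(k(r+1)\sqrt n)$. The logarithm of the number of cubes needed is at most
\[
k(r+1)\log\bigl(2\Lambda k(r+1)\rho^{-r}\bigr)\le Ck^2(r+1)^2\log2\Lambda .
\]
By Lemma~\ref{lem:test}, two points of $\cS$ in the same cube give functions which differ by at most $\beta\rho^r$. Choose a point of $\cS$ in each cube that meets it, and apply Lemma~\ref{lem:N} and a union bound.
\end{proof}

We can now show that $\phi_t$ is small compared with the recent gaps. Put
\[
w_t=\sum_{s<t}\rho^{t-s}|x_s|,\qquad\text{so that}\qquad w_{t+1}=\rho\,(w_t+|x_t|).
\]

\begin{lemma}\label{lem:gap}
There are random variables $\eta_t\ge0$ such that, for every finite set $\cT$ of times,
\begin{equation}\label{eq:eta}
\E\exp\Bigl(\sum_{t\in\cT}\eta_t^2\Bigr)\le2^{|\cT|},
\end{equation}
and such that the following hold.
\begin{enumerate}
\item[(a)] From any initial configuration, for all $t<\tau_*$,
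\[
|\phi_t|\le\ve\bigl(|x_t|+w_t+\eta_t+\rho^t\sqrt n\bigr).
\]
\item[(b)] If the opinions are placed at random, then with probability at least $1-n^{-6}$, for all $t<\min\{\tau_*,n\}$,
\[
|\phi_t|\le\ve\bigl(|x_t|+w_t+\eta_t+\sqrt{\log n}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le t<\tau_*$, let $\ba(s,t)=(m_s,\dots,m_t)\in\cA^{t-s+1}$. For $1\le s\le t$, put
\[
X_{s,t}=f_{\ba(s,t)}(\sigma_s)-\tilde f_{\ba(s,t)}(p(\sigma_{s-1}))
\]
if $t<\tau_*$, and $X_{s,t}=0$ otherwise. This variable is $\cF_t$-measurable. By Lemma~\ref{lem:driven}(b), the subtracted term equals $f_{\ba(s-1,t)}(\sigma_{s-1})$. So for $t<\tau_*$ we have the telescoping identity
\begin{equation}\label{eq:tele}
\phi_t=f_{\ba(0,t)}(\sigma_0)+\sum_{s=1}^tX_{s,t}.
\end{equation}

\emph{A single noise term.} Put $r=t-s$ and condition on $\cF_{s-1}$. We first show that $\ba(s,t)$ lies in a small cube which is already known. Run two copies of the process with the same samples. Each vertex is read three times per round in expectation, so the expected number of disagreements grows by a factor at most three per round. Hence, for $s\le s'\le t'\le t$, changing one opinion at time $s'$ changes the conditional expectation of $m_{t'}(i)$ by at most $3^{t'-s'}/n$. Reveal the new opinions one at a time, round by round. The Azuma--Hoeffding inequality gives
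\[
\Pr\bigl(|m_{t'}(i)-\E(m_{t'}(i)\mid\cF_{s-1})|>3^r\nu/\sqrt n\ \big|\ \cF_{s-1}\bigr)\le2e^{-\nu^2}.
\]
Let $\nu\ge1$ and $\Lambda=2\cdot3^r(\nu+\sqrt{\log(k(r+1))})$. By a union bound, with probability at least $1-2e^{-\nu^2}$ the vector $(m_s,\dots,m_t)$ lies in an $\cF_{s-1}$-measurable cube of side $\Lambda/\sqrt n$. Apply Lemma~\ref{lem:net} to $\sigma_s$ and to the part of $\cA^{r+1}$ in this cube. We get
\[
\Pr\bigl(|X_{s,t}|>Ck^2(r+1)^2\beta\rho^r\nu\ \big|\ \cF_{s-1}\bigr)\le4e^{-\nu^2}.
\]
Thus if $b_r$ is a large enough constant multiple of $k^2(r+1)^2\beta\rho^r$, then
\begin{equation}\label{eq:X}
\E\bigl(\exp(X_{s,t}^2/b_r^2)\mid\cF_{s-1}\bigr)\le2 .
\end{equation}

\emph{The sum of the noise terms.} Put
\[
b_*=\sum_{r\ge0}(r+1)b_r,\qquad \eta_t=\frac1{b_*}\sum_{r=0}^{t-1}|X_{t-r,t}| .
\]
Then $b_*\le k^{O(1)}\beta\le\ve$, so the sum in~\eqref{eq:tele} is at most $\ve\eta_t$ in absolute value. By Cauchy--Schwarz,
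\[
\sum_{t\in\cT}\eta_t^2\le\sum_{r\ge0}\sum_{j=0}^r\frac{b_r}{b_*}\,\Sigma_{r,j},\qquad\text{where}\quad
\Sigma_{r,j}=\sum_{\substack{t\in\cT,\ t>r\\ t\equiv j\ (\mathrm{mod}\ r+1)}}\frac{X_{t-r,t}^2}{b_r^2}.
\]
The terms of $\Sigma_{r,j}$ belong to disjoint intervals of time, so repeated use of~\eqref{eq:X} gives $\E\exp(\Sigma_{r,j})\le2^{|\cT|}$. The weights $b_r/b_*$ add up to one over all pairs $(r,j)$. Convexity of the exponential now gives~\eqref{eq:eta}.

\emph{The initial term.} Let $\pi$ exchange opinions 1 and 2. The driven process treats the opinions symmetrically, and $f_{\pi a}(\pi\sigma)=-f_a(\sigma)$. Hence $\tilde f_{\pi\ba}(\pi p)=-\tilde f_\ba(p)$ for all $p\in\Delta^V$, and so
\[
2\tilde f_\ba(p)=\bigl(\tilde f_\ba(p)-\tilde f_\ba(\pi p)\bigr)+\bigl(\tilde f_\ba(\pi p)-\tilde f_{\pi\ba}(\pi p)\bigr).
\]
Take $\ba=\ba(0,t)$ and note that $\sqrt n\,|m_s-\pi m_s|=\sqrt2\,|x_s|$. Lemmas~\ref{lem:N} and~\ref{lem:test} give
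\begin{equation}\label{eq:sym}
|\tilde f_{\ba(0,t)}(p)|\le\tfrac12\beta\rho^t|p-\pi p|+\beta\,(|x_t|+w_t).
\end{equation}
Putting $p=\sigma_0$ and using $|\sigma_0-\pi\sigma_0|\le\sqrt{2n}$ proves (a).

For (b), let $p_y=m_0$ for all $y$, so that $|p-\pi p|=\sqrt2\,|x_0|$. Then the right side of~\eqref{eq:sym} is at most $2\beta(|x_t|+w_t)$. Independent opinions with law $m_0$ have sizes exactly $nm_0$ with probability at least $(n+1)^{-k}$, since this is the most likely vector of sizes. Given that event, they are placed at random. Apply Lemma~\ref{lem:net} with $\cS=\cA^{t+1}$, $\Lambda=\sqrt n$ and $\nu^2=(k+8)\log(n+1)$, and then condition on the sizes. With probability at least $1-2n^{-8}$, every $\ba\in\cA^{t+1}$ satisfies
\[
|f_\ba(\sigma_0)-\tilde f_\ba(p)|\le C\beta k(t+1)\rho^t\sqrt{\log n}\le\ve\sqrt{\log n}.
\]
A union bound over $t<n$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

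Let opinion 1 be the largest initial opinion. We first compare it with one rival $j$. Define $x_t$, $w_t$ and the related quantities for the pair $(1,j)$, so that $x_0\ge30\sqrt{\log n}$. Let $\tau_j$ be the first time at which $M_t>3/4$ or one of these two opinions is weak.

\begin{lemma}\label{lem:lead}
Let $T=\lceil5k\log n\rceil$. With probability at least $1-n^{-5}$, we have $\tau_j<T$ and $x_t>0$ for all $t\le\tau_j$.
\end{lemma}

\begin{proof}
Put $\tau=\min\{\tau_j,T\}$ and $\Pi_t=\prod_{s<t}(1+M_s/4)$. Consider the martingale
\[
Y_t=\sum_{s<\min\{t,\tau\}}\xi_{s+1}/\Pi_{s+1}.
\]
By~\eqref{eq:mean}, $v_s\le\E(m_{s+1}(1)+m_{s+1}(j)\mid\cF_s)\le5M_s$. Therefore
\[
\sum_s\frac{v_s}{\Pi_{s+1}^2}\le\sum_s\frac{5M_s}{\Pi_{s+1}}=20\sum_s\Bigl(\frac1{\Pi_s}-\frac1{\Pi_{s+1}}\Bigr)\le20 .
\]
Use~\eqref{eq:mgf} and the maximal inequality for the exponential supermartingale with parameter $\sqrt{\log n}$. We find that $\min_tY_t\ge-26\sqrt{\log n}$ with probability at least $1-n^{-6}$. By~\eqref{eq:eta}, each $\eta_t$ is at most $\sqrt{7\log n}$ with probability at least $1-2n^{-7}$. Assume that these bounds hold for all $t<T$, and that the conclusion of Lemma~\ref{lem:gap}(b) holds. The total probability of failure is less than $n^{-5}$.

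We follow the gap corrected for its past, $D_t=x_t-\delta w_t$. Note that $D_0=x_0$ and $\ve+\delta\rho\le\delta\le M_t/4$. If $t<\tau$ and $x_t\ge0$, then~\eqref{eq:x} and~\eqref{eq:g} give
\begin{align*}
D_{t+1}&\ge(1+g_t)x_t-(\ve+\delta\rho)(x_t+w_t)+\xi_{t+1}-4\ve\sqrt{\log n}\\
&\ge(1+M_t/4)D_t+\xi_{t+1}-4\ve\sqrt{\log n}.
\end{align*}
Divide by $\Pi_{t+1}$ and sum, using $\sum_s1/\Pi_{s+1}\le4k$. By induction on $t\le\tau$,
\[
\frac{x_t}{\Pi_t}\ge\frac{D_t}{\Pi_t}\ge x_0+Y_t-16k\ve\sqrt{\log n}\ge1 .
\]
So $x_t\ge(1+1/(4k))^t>0$ for all $t\le\tau$. Since $x_t\le\sqrt n$ always, this forces $\tau<T$.
\end{proof}

Assume now that $\cE$ holds, and that the conclusion of Lemma~\ref{lem:lead} holds for every $j\ne1$. We claim that opinion 1 is the unique largest opinion at every time $t\le\min\{\tau_*,n\}$. Suppose this is so at all earlier times, and let $j\ne1$. If $j$ was weak at an earlier time, then it is still weak by Lemma~\ref{lem:coarse}(b). If not, then $t\le\tau_j$, and so $m_t(1)>m_t(j)$. In neither case is $j$ a largest opinion, which proves the claim.

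Since every $\tau_j$ is less than $T$, either $\tau_*\le T$ or all opinions other than 1 are weak at time $T$. In the latter case Lemma~\ref{lem:coarse}(b) and (c) give $\tau_*\le T+O(k\log k)<n$. Thus opinion 1 is held by more than $3n/4$ vertices after $O(k\log n)$ rounds, and Lemma~\ref{lem:end} applies from time $\tau_*$. The probability of failure is at most $kn^{-5}+2n^{-3}\le n^{-2}$. \qed

\section{Proof of Theorem~\ref{thm:any}}

In this section $B=I$ and the initial configuration is arbitrary. The gap between two opinions may now be zero, and the noise has to create it. Fix two opinions, labelled 1 and 2, and put
\[
[x]_L=\sqrt{L^2+x^2},\qquad L_t=\sqrt k\,M_t\ge k^{-1/2}.
\]
The first lemma combines the effects of the noise and of the growth factor $1+g_t$.

\begin{lemma}\label{lem:kick}
If opinions 1 and 2 are both strong at time $t$, then $L_t^2/k\le v_t\le17L_t^2/k$, and
\[
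\E\bigl([(1+g_t)x_t+\xi_{t+1}]_{L_t}\mid\cF_t\bigr)\ge(1+c/k)\,[x_t]_{L_t}.
\]
\end{lemma}

\begin{proof}
We omit the time indices. Give a vertex the value $1$, $-1$ or $0$ according as its opinion is 1, 2 or neither. Then $v$ is the average over $y$ of the variance of the new value of $y$. This value is $1$ with probability at least $h_y(1)^2$, and $-1$ with probability at least $h_y(2)^2$. So its variance is at least $2\min\{h_y(1),h_y(2)\}^2$. The variance is also at most four times the probability that the value changes, and that probability is at most
\[
h_y(1)^2+h_y(2)^2+|h_y|^2\,\mathbf 1\{\sigma_y\in\{e_1,e_2\}\}.
\]
By~\eqref{eq:z}, replacing $h_y$ by $m$ changes the averages of these bounds by $O(\lambda)$. Using $|m|^2\le M$, we get $\frac98M^2-O(\lambda)\le v\le16M^2+O(\lambda)$. This proves the first claim.

The function $[\cdot]_L$ is convex. If $|x|\ge L$, then by Jensen's inequality and~\eqref{eq:g} the expectation is at least
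\[
[(1+g)x]_L\ge[x]_L+gx^2/[x]_L\ge(1+1/(4k))[x]_L .
\]
Suppose $|x|<L$. We have $\E\xi^4\le3v^2+4v/n\le4v^2$, and so $\E(\xi^2;\,\xi^2\le8v)\ge v/2$. Moreover $\sqrt{8v}\le9L$, and the second derivative of $[\cdot]_L$ is at least $c/L$ on $[-11L,11L]$. Expanding about $(1+g)x$, we find that the expectation is at least $[x]_L+cv/L\ge[x]_L+cL/k$. As $[x]_L\le\sqrt2L$, the lemma follows.
\end{proof}

Let $\tau$ be the first time at which $M_t>3/4$ or one of the two opinions is weak.

\begin{lemma}\label{lem:pair}
For some $T=O(k\log n)$, the probability that $\cE$ holds and $\tau\ge T$ is at most $n^{-5}$.
\end{lemma}

\begin{proof}
Put $w_t^*=w_t+\rho^t\sqrt n$. Then $w_{t+1}^*=\rho(w_t^*+|x_t|)$, and for $t<\tau$ Lemma~\ref{lem:gap}(a) gives $|\phi_t|\le\ve(|x_t|+w_t^*+\eta_t)$. For an absolute constant $K\ge1$ chosen below, define the potential
\[
\Psi(x,w,L)=\arsinh\frac{[x]_L-\delta w}{KL},\qquad \Psi_t=\Psi(x_t,w_t^*,L_t).
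\]
We always have $|\Psi_t|\le C\log n$. We show that before time $\tau$ the potential increases at rate $\Omega(1/k)$.

Fix $t<\tau$, condition on $\cF_t$, and write $L=L_t$. Put $\omega(s)=\arsinh(s/(KL))$, so that
\[
\omega'(s)=(K^2L^2+s^2)^{-1/2}\le\frac1{KL},\qquad |\omega''(s)|\le\frac1{K^2L^2}.
\]
Define
\[
D=[x_t]_L-\delta w_t^*,\qquad U=[(1+g_t)x_t+\xi_{t+1}]_L-(\ve+\delta\rho)(|x_t|+w_t^*),
\]
and let $Y_{t+1}=\omega(U)-\omega(D)$. By~\eqref{eq:x}, $[x_{t+1}]_L-\delta w_{t+1}^*\ge U-\ve\eta_t$. Direct differentiation shows that $|\partial\Psi/\partial(\log L)|\le2$. Hence
\begin{equation}\label{eq:Psi}
\Psi_{t+1}-\Psi_t\ge Y_{t+1}-\sqrt k\,\ve\eta_t-2\,|\log(M_{t+1}/M_t)| .
\end{equation}

We next bound the mean of $Y_{t+1}$. We have $\ve+\delta\rho\le(1-\kappa/4)\delta$, and $\delta$ is much smaller than $1/k$. So Lemma~\ref{lem:kick} gives, for an absolute constant $c_1\in(0,1)$,
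\[
\E U\ge D+\frac{2c_1}k\bigl([x_t]_L+\delta w_t^*\bigr)\ge D+\frac{c_1}k(L+|D|).
\]
Between $D$ and $D+c_1(L+|D|)/k$ the derivative $\omega'$ is at least $1/(2K(L+|D|))$. Therefore $\omega(\E U)-\omega(D)\ge c_1/(2Kk)$. Since $\Var\,U\le v_t\le17L^2/k$, Taylor's theorem gives
\[
\E Y_{t+1}\ge\frac{c_1}{2Kk}-\frac9{K^2k}.
\]
The variable $Y_{t+1}$ is a $1/(KL)$-Lipschitz function of $\xi=\xi_{t+1}$. Let $\xi'$ be an independent copy of $\xi$. By Jensen's inequality, symmetry and~\eqref{eq:mgf},
\[
\E e^{-(Y_{t+1}-\E Y_{t+1})}\le\E\cosh\frac{\xi-\xi'}{KL}\le\exp\frac{2v_t}{K^2L^2}\le\exp\frac{34}{K^2k}.
\]
Choose $K=200/c_1$. Then $\E(e^{-Y_{t+1}}\mid\cF_t)\le e^{-c_2/k}$, where $c_2=57/K^2$.

By Markov's inequality, the probability that $\tau\ge T$ and $\sum_{t<T}Y_{t+1}\le c_2T/(2k)$ is at most $e^{-c_2T/(2k)}$. By~\eqref{eq:eta}, $\sum_{t<T}\eta_t\le2T$ with probability at least $1-e^{-T}$. On $\cE$, Lemma~\ref{lem:coarse}(a) shows that $\log M_t$ falls by at most $2k\ve$ in each round. As it stays in $[-\log k,0]$, its total variation up to time $T\le n$ is at most $\log k+4k\ve T$.

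Summing~\eqref{eq:Psi}, we conclude the following. Apart from an event of probability $e^{-c_2T/(2k)}+e^{-T}$, if $\cE$ holds and $\tau\ge T$, then
\[
\Psi_T-\Psi_0\ge\frac{c_2T}{2k}-10k\ve T-2\log k\ge\frac{c_2T}{4k}-2\log k .
\]
Let $T$ be a large enough constant multiple of $k\log n$. Then this contradicts $|\Psi_t|\le C\log n$, and the exceptional probability is at most $n^{-5}$.
\end{proof}

Apply Lemma~\ref{lem:pair} to all pairs of opinions. With probability at least $1-n^{-3}-k^2n^{-5}$, the event $\cE$ holds and each pair has $\tau<T$. Weak opinions stay weak, so either $\tau_*\le T$ or only one opinion is strong at time $T$. Lemma~\ref{lem:coarse} then gives $\tau_*=O(k\log n)$, and Lemma~\ref{lem:end} completes the proof of Theorem~\ref{thm:any}. \qed

\section{Independent opinions and extended voting}\label{sec:ext}

Suppose the initial opinions are independent with a common law $\alpha$, and $\alpha(1)-\alpha(j)\ge34\sqrt{(\log n)/n}$ for all $j\ne1$. By Hoeffding's inequality, opinion 1 has a lead of at least $30\sqrt{n\log n}$ with probability at least $1-kn^{-8}$. Given their sizes, the opinions are placed at random. So Theorem~\ref{thm:main} applies.

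We now prove Theorem~\ref{thm:ext}, and write $\lambda$ again for the true absolute second eigenvalue of $G$. The $\ell$-extended process is the process~\eqref{eq:p} with $P$ replaced by $P^\ell$. This matrix is symmetric and stochastic, and
\[
\|P^\ell-J\|=\lambda^\ell\le e^{-(1-\lambda)\ell}\le k^{-C_0}.
\]
Together with $n\ge k^{C_0}$, these are the only properties used above. This proves the first statement.

For the second, let $\ell_0=\lceil4(\log n)/(1-\lambda)\rceil$. Every entry of $P^{\ell_0}-J$ is at most $n^{-4}$ in absolute value. So the configuration after the round of pull voting is within total variation distance $n^{-2}$ of independent opinions with law $\alpha=(A_1/n,\dots,A_k/n)$. By the first paragraph of this section, the largest initial opinion then wins within $O(k\log n)$ rounds. The probability of failure is at most $2n^{-2}+kn^{-8}\le1/n$. \qed

\end{document}
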